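\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corr}[theorem]{Corollary}
\newtheorem{ass}[theorem]{Assumption}

\newcommand{\prob}{\mathbb P}
\newcommand{\expec}{\mathbb E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cG}{\mathcal G}
\newcommand{\op}{o_{\prob}(1)}

\title{A short proof of the limit law for distances in random graphs
with infinite variance degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider the configuration model on $N$ nodes with i.i.d.\ power law degrees
of exponent $\tau\in(2,3)$. Van der Hofstad, Hooghiemstra and Znamenski
determined the asymptotic law of the fluctuations of the distance between two
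nodes around $2\log\log N/|\log(\tau-2)|$.

We give a short proof of their theorem under the original hypotheses. When a
ball is measured by its number of edges, its growth is, up to a factor $2$,
the iteration of a single random function. Two elementary tail bounds control
this function, so the graph has to be compared with a branching process only
at a fixed radius. The facts needed about the branching process are proved as
well.
\end{abstract}

\noindent AMS {\it subject classifications.} Primary 05C80; secondary 60J80.

\section{Introduction}
Many large networks contain a few nodes of very high degree, and these nodes
provide shortcuts between all others. The configuration model with power law
degrees is a standard setting in which to quantify this effect. When the
degrees have finite mean and infinite variance, typical distances are of order
$\log\log N$. Van der Hofstad, Hooghiemstra and Znamenski \cite{HHZ} proved
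that their fluctuations are tight, and expressed the asymptotic law in terms
of a branching process with infinite mean. The purpose of this paper is to
give a short and self-contained proof of that result.

We define the model in Section \ref{sec-mod} and state the theorems in Section
\ref{sec-res}. Section \ref{sec-RW} compares our proof with earlier ones.

\subsection{Model definition}\label{sec-mod}
Let $D,D_1,\dots,D_N$ be i.i.d.\ positive integers with distribution function
$F$, and write $f_j=\prob(D=j)$ and $\mu=\expec[D]$. Node $w$ receives
$d_w=D_w$ stubs, except that $d_N=D_N+1$ if $\sum_w D_w$ is odd. The
$L_N=\sum_w d_w$ stubs are joined into edges by a uniform perfect matching.
Self-loops and multiple edges are kept. We use the hypotheses of \cite{HHZ},
namely regular variation of the tail together with a bound on the slowly
varying factor.

\begin{ass}\label{ass}
We have $1-F(x)=x^{1-\tau}L(x)$, where $\tau\in(2,3)$ and $L$ is slowly
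varying. Moreover, for some $\gamma\in[0,1)$ and $C>0$, we have
$|\log L(x)|\le C(\log x)^\gamma$ for large $x$.
\end{ass}

This assumption is in force throughout. We write $\wedge$ for minimum and
$\vee$ for maximum, and put
\[
\alpha=\tau-2,\qquad \kappa=\frac1{\tau-2},\qquad \beta=\frac1{\tau-1},
\qquad\text{so that}\qquad \kappa(1-\beta)=\beta .
\]

\subsection{Main results}\label{sec-res}
Let $H_N\le\infty$ be the graph distance between nodes $1$ and $2$, and let
\[
n=\Big\lfloor\frac{\log\log N}{|\log(\tau-2)|}\Big\rfloor,\qquad
a_N=n-\frac{\log\log N}{|\log(\tau-2)|}\in(-1,0].
\]
Thus $\kappa^n=\kappa^{a_N}\log N$.

\begin{theorem}[Fluctuations of the distance \cite{HHZ}]\label{thm-main}
There are integer-valued random variables $(R_a)_{a\in(-1,0]}$ such that, for
every $l\in\Z$, as $N\to\infty$,
\[
\prob\big(H_N=2n+l\,\big|\,H_N<\infty\big)=\prob(R_{a_N}=l)+o(1).
\]
\end{theorem}

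To describe $R_a$, let $D^*$ have the size-biased law
$\prob(D^*=j)=jf_j/\mu$. Let $(\cZ_k)_{k\ge0}$ be the delayed branching
process in which $\cZ_0=1$, the root has $D$ children, and every other
individual has an independent number of children distributed as $D^*-1$. By
Proposition \ref{prop-davies} below, the limit
\begin{equation}\label{Ydef}
Y=\lim_{k\to\infty}\alpha^k\log(\cZ_k\vee1)
\end{equation}
exists a.s. Let $Y^{(1)},Y^{(2)}$ be independent copies of $Y$.

\begin{theorem}[Identification of the limits \cite{HHZ}]\label{thm-ll}
Let $c_l=1$ for even $l$ and $c_l=0$ for odd $l$. Theorem \ref{thm-main} holds
with
\[
\prob(R_a>l)=\prob\Big(\min_{s\in\Z}
\big[\kappa^{s}Y^{(1)}+\kappa^{c_l-s}Y^{(2)}\big]
\le\kappa^{-\lceil l/2\rceil-a}\,\Big|\,Y^{(1)}Y^{(2)}>0\Big).
\]
\end{theorem}

\subsection{Related work}\label{sec-RW}
Reittu and Norros \cite{RN} proved the upper bound $(2+o(1))n$ on the
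distance, by climbing through layers of nodes of increasing degree. The proof
of Theorems \ref{thm-main} and \ref{thm-ll} in \cite{HHZ} follows the number
of free stubs from one generation to the next. It requires a uniform
approximation of the empirical size-biased degree distribution, stochastic
bounds for its depletion, control of the stubs lost to cycles, and a separate
study of the last generation for which these estimates hold.

The simplest earlier proofs that we know are those of van der Hofstad and
Komj\'athy \cite{HK15,HK17}, which build on their work with Baroni \cite{BHK}.
They couple the two neighbourhoods to branching processes until the size is a
small power of $N$. They then determine the distance to the hubs, and finally
the distance between hubs, using layers and path counting. In \cite{HK15}, the
function $L$ is bounded away from $0$ and $\infty$, and all degrees are at
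least $2$. The paper \cite{HK17} also covers prescribed and truncated degree
sequences, which we do not consider. Its proof is given for minimal degree at
least $2$, and in the untruncated case it assumes that $Y$ has no atoms in
$(0,\infty)$.

Our proof differs in that it counts all edges touching a ball, and indexes the
probabilistic estimates by the number of revealed edges rather than by the
generation. Cycles then cost at most a factor $2$ and never have to be
estimated. Depletion is harmless too: until a degree above $u$ has been seen,
all stubs at nodes of degree above $u$ are still available. One estimate,
Lemma \ref{lem-key}, therefore covers the whole range from the root to the
largest degrees, and the passage to generations is deterministic. No
quantitative coupling, layers or path counting are needed.

Several ingredients are borrowed. Exploring the configuration model one edge
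at a time is standard, see \cite{MR}. For trees, recovering the generations by
iterating the exploration walk is the discrete Lamperti transformation, see
\cite{CPU}. Comparing a heavy-tailed sum with its largest term, and summing
the errors on the scale $\alpha^k\log(\cdot)$, follows \cite{Davies,HHZ}.
Lemma \ref{lem-local} is the usual local limit of the model, and Lemma
\ref{lem-connect} is a variant of matching estimates in \cite{RN,HHZ,HK15}.
The proof of Proposition \ref{prop-atoms} uses inverse iterates of the Laplace
transform, a classical device, see \cite{Seneta,Grey}.

\subsection{Organization of the paper}
Sections \ref{sec-BP} and \ref{sec-growth} state what we need about the
branching process and about the growth of balls. Section \ref{sec-proof}
deduces Theorems \ref{thm-main} and \ref{thm-ll}. Section \ref{sec-lemmas}
proves the growth estimates. It does not use the two propositions of Section
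\ref{sec-BP}, which are proved in the appendix.

\section{Branching processes with infinite mean}\label{sec-BP}
Put $\rho(u)=u[1-F(u)]$. By Assumption \ref{ass}, $\rho$ is regularly varying
with index $-\alpha$, and
\begin{equation}\label{rho}
\log\rho(u)=-\alpha\log u+O\big((\log u)^\gamma\big),\qquad u\to\infty .
\end{equation}
Karamata's theorem \cite[Propositions 1.5.8 and 1.5.10]{BGT} gives
$\int_0^ux[1-F(x)]\,dx\sim u\rho(u)/(1-\alpha)$ and
$\int_u^\infty[1-F(x)]\,dx\sim\rho(u)/\alpha$. Hence
\begin{align}
\expec[D(D\wedge u)]&\le2\int_0^\infty(x\wedge u)[1-F(x)]\,dx=O(u\rho(u)),
\label{trunc}\\
\prob(D^*>u)&=\frac1\mu\Big(\rho(u)+\int_u^\infty[1-F(x)]\,dx\Big)
\sim\frac{1+\kappa}{\mu}\,\rho(u).\label{tail}
\end{align}
In particular $\expec[D^*]=\infty$, so the survival probability $q$ of
$(\cZ_k)$ is positive. We need two properties of $Y$. In \cite{HHZ}, both are
obtained by reference to Davies \cite{Davies}.

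\begin{prop}[Double-exponential growth \cite{Davies}]\label{prop-davies}
Almost surely, the limit \eqref{Ydef} exists, is finite, and is positive
exactly when the process survives.
\end{prop}

\begin{prop}[Absence of atoms]\label{prop-atoms}
For every $y>0$, we have $\prob(Y=y)=0$.
\end{prop}

\section{The growth of balls}\label{sec-growth}
We treat two rooted graphs at once. For $3\le N<\infty$ we take the random
graph rooted at node $1$ or $2$. By $N=\infty$ we mean the family tree of
$(\cZ_k)$, in which the nodes other than the root have i.i.d.\ degrees with
the law of $D^*$.

\subsection{The exploration}
Initially only the root is discovered. In each step, take the first unrevealed
stub of the earliest discovered node that still has one, and reveal this stub
and its partner. The node of the partner is now discovered, if it was not
already. For $N<\infty$, given the degrees and the pairs revealed so far, the
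partner is uniform among the other unrevealed stubs. The exploration lasts
$\zeta$ steps, where $1\le\zeta\le\infty$ is the number of edges in the
component of the root. Let
\[
V(t)\ \text{be the sum, and}\ W(t)\ \text{the maximum,}
\]
of the degrees of the nodes discovered after $t\wedge\zeta$ steps, the root
included.

Let $B_k$ be the set of nodes within distance $k$ of the root. For $k\ge1$,
put
\[
T_k=\#\{\text{edges with an endpoint in }B_{k-1}\},\qquad
\Delta_k=\text{the largest degree in }B_{k-1}.
\]
In the tree, $T_k=\cZ_1+\dots+\cZ_k$. The exploration is breadth first, so its
first $T_k$ steps reveal exactly the edges counted by $T_k$, and the set of
discovered nodes is then $B_k$. Thus $B_k$ has $V(T_k)$ stubs. Each edge
counted by $T_{k+1}$ uses one or two of them, so that
\begin{equation}\label{recursion}
\tfrac12\Delta_{k+1}=\tfrac12W(T_k)\le\tfrac12V(T_k)\le T_{k+1}\le V(T_k).
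\end{equation}
This holds however many cycles the ball contains.

\subsection{Bounds on the growth}
Fix $\theta\in(\gamma,1)$ and put $r=\alpha^{1-\theta}<1$. The main estimate
says that $V(t)$ and $W(t)$ are close to $t^\kappa$, until they reach the order
$N^\beta$ of the largest degree.

\begin{lemma}[Degrees found in $t$ steps]\label{lem-key}
There is a tight family of positive random variables $K=K_N$,
$3\le N\le\infty$, such that for all integers $1\le t\le\zeta$,
\begin{align*}
\log V(t)&\le\kappa\log t+K(1+\log t)^\theta,\\
\log\tfrac12W(t)&\ge(\kappa\log t)\wedge(\beta\log N)-K(1+\log t)^\theta .
\end{align*}
\end{lemma}

Inserting this into \eqref{recursion} controls the sequence
$y_k=\alpha^k\log T_k$.

\begin{prop}[Growth beyond radius $m$]\label{prop-growth}
There is a tight family $K'=K'_N$, $3\le N\le\infty$, such that for all
$k>m\ge1$,
\[
y_m\wedge(\alpha^k\beta\log N)-K'r^m\;\le\;\alpha^k\log\tfrac12\Delta_k
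\;\le\;y_k\;\le\;y_m+K'r^m .
\]
\end{prop}

From now on, a superscript $(v)$ indicates the root $v\in\{1,2\}$ in the
random graph.

\begin{lemma}[Fixed radius]\label{lem-local}
For fixed $m$, as $N\to\infty$, the vectors $(T^{(1)}_k)_{k\le m}$ and
$(T^{(2)}_k)_{k\le m}$ converge jointly in distribution to two independent
copies of $(\cZ_1+\dots+\cZ_k)_{k\le m}$.
\end{lemma}

These three statements are proved in Section \ref{sec-lemmas}. They have the
following consequence, in which $\log_Nx=\log x/\log N$ and $\op$ denotes a
term that tends to $0$ in probability.

\begin{corr}[Balls of radius $n+O(1)$]\label{cor-growth}
The graphs for all $N$ and the pair $(Y^{(1)},Y^{(2)})$ can be defined on one
probability space so that, for $v=1,2$ and every fixed $s\in\Z$,
\[
\log_NT^{(v)}_{n+s}\le\kappa^{a_N+s}Y^{(v)}+\op,\qquad
\log_N\Delta^{(v)}_{n+s}\ge\big(\kappa^{a_N+s}Y^{(v)}\big)\wedge\beta-\op .
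\]
\end{corr}

\begin{proof}
In the tree, $\max_{k\le m}\cZ_k\le T_m\le m\max_{k\le m}\cZ_k$, so
\eqref{Ydef} gives $y_m\to Y$. By Lemma \ref{lem-local}, the pair
$(y^{(1)}_m,y^{(2)}_m)$ therefore converges in distribution to
$(Y^{(1)},Y^{(2)})$ when $m=m_N$ tends to infinity slowly enough. We may take
$m_N\le n/2$ for large $N$. By Skorokhod's representation theorem, realize
these pairs so that they converge a.s., and sample each graph from its
conditional law given its pair. Now apply Proposition \ref{prop-growth} with
$k=n+s$, and multiply by the bounded factor $\kappa^{n+s}/\log N=\kappa^{a_N+s}$.
By tightness, $K'r^{m_N}=\op$.
\end{proof}

\section{Proof of Theorems \ref{thm-main} and \ref{thm-ll}}\label{sec-proof}
The proof has three steps. We first show that two balls are not joined when
the product of their sizes is well below $N$, and that they are joined when
the product of their largest degrees is well above $N$. We next check that,
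for suitable radii, one of these two cases applies. Finally, we condition on
$H_N<\infty$.

\subsection{Joining two balls}
Let $\cG=\{L_N\le2\mu N\}$. By the law of large numbers, $\prob(\cG)\to1$.

\begin{lemma}\label{lem-connect}
Fix $\delta\in(0,1)$, and let $i,j\ge1$ be integers that may depend on $N$. As
$N\to\infty$,
\begin{itemize}
\item[{\rm(a)}]
$\prob\big(T^{(1)}_iT^{(2)}_j\le N^{1-\delta},\ H_N<i+j\big)\to0$;
\item[{\rm(b)}]
$\prob\big(\Delta^{(1)}_i\Delta^{(2)}_j\ge N^{1+\delta},\ H_N\ge i+j\big)\to0$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Put $A=2N^{1-\delta}$ and $B=B^{(1)}_{i-1}$, and let $S$ be the number of
stubs of $B$. Since $|B|\le S\le2T_i^{(1)}$, the event in (a) implies
$|B|\le S\le A$ and $T^{(2)}_j\le A/S$. The nodes $2,\dots,N-1$ are
exchangeable, so $\prob(2\in B,\,|B|\le A)\le A/(N-2)\to0$.

Reveal the edges with an endpoint in $B^{(1)}_{i-2}$ (none if $i=1$). This
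determines $B$, and reveals only stubs of $B$. Suppose that $2\notin B$ and
$S\le A$. Explore from node $2$ for at most $A/S$ steps, stopping if a node of
$B$ is hit. In each step at most $3A$ stubs are unavailable as partners. For
large $N$, the conditional probability of hitting $B$ is thus at most
\[
\frac AS\cdot\frac S{N-3A}=\frac{A}{N-3A}\to0 .
\]
On the event in (a), however, $B$ meets $B^{(2)}_j$, and so $B$ is hit within
$T^{(2)}_j\le A/S$ steps.

(b) Condition on the degrees and fix nodes $v\ne w$. Revealing the partners of
all stubs of $v$ takes at least $d_v/2$ steps. Until $w$ is hit, each step hits
it with probability at least $d_w/L_N$. Hence $v$ and $w$ fail to be adjacent
with probability at most $\exp\{-d_vd_w/(2L_N)\}$. Outside an event of
probability at most $\prob(\cG^c)+N^2\exp\{-N^\delta/(4\mu)\}\to0$, any two
nodes with $d_vd_w\ge N^{1+\delta}$ are therefore equal or adjacent. If
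$B^{(1)}_{i-1}$ and $B^{(2)}_{j-1}$ contain such a pair, then
$H_N\le(i-1)+1+(j-1)<i+j$.
\end{proof}

\subsection{Evaluation of the limit}
For $l\in\Z$, define
\[
M_l=\inf_{s\in\Z}\big[\kappa^sY^{(1)}+\kappa^{l+1-s}Y^{(2)}\big].
\]
If $Y^{(1)}Y^{(2)}=0$, then $M_l=0$. Otherwise the infimum is attained and
positive. By Proposition \ref{prop-atoms} and independence, none of the
countably many sums in brackets has an atom in $(0,\infty)$, and hence neither
has $M_l$. We claim that, for fixed $l$,
\begin{equation}\label{uncond}
\prob(H_N\le2n+l)=\prob(\kappa^{a_N}M_l>1)+o(1).
\end{equation}

It suffices to prove this along subsequences on which $a_N$ converges, say to
$a\in[-1,0]$. We work on the probability space of Corollary \ref{cor-growth},
and put
\[
\xi_s=\kappa^{a+s}Y^{(1)},\qquad\eta_s=\kappa^{a+l+1-s}Y^{(2)},
\qquad\text{so that}\qquad\kappa^aM_l=\inf_s(\xi_s+\eta_s).
\]
Take $i=n+s$ and $j=n+l+1-s$ in Lemma \ref{lem-connect}. Together with
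Corollary \ref{cor-growth}, it shows that for fixed $s\in\Z$ and
$\delta\in(0,1)$,
\begin{align}
\prob\big(\xi_s+\eta_s<1-2\delta,\ H_N\le2n+l\big)&\to0,\label{far}\\
\prob\big((\xi_s\wedge\beta)+(\eta_s\wedge\beta)>1+2\delta,\ H_N>2n+l\big)
&\to0.\label{near}
\end{align}
The conditions on $(\xi_s,\eta_s)$ do not depend on $N$. Approximating by
finite unions, we may therefore replace each by its union over all $s$ and all
rational $\delta\in(0,1)$. In \eqref{far}, this union is $\{\kappa^aM_l<1\}$.
In \eqref{near}, it contains $\{\kappa^aM_l>1\}$. Indeed, on the latter event
$Y^{(1)}>0$, so some $s$ satisfies $1-\beta<\xi_s\le\kappa(1-\beta)=\beta$, and
for this $s$,
\[
(\xi_s\wedge\beta)+(\eta_s\wedge\beta)=(\xi_s+\eta_s)\wedge(\xi_s+\beta)>1 .
\]
Since $\prob(\kappa^aM_l=1)=0$, both probabilities in \eqref{uncond} converge
to $\prob(\kappa^aM_l>1)$. This proves \eqref{uncond}.

\subsection{Conditioning on being connected}
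The sequence $M_l$ is non-decreasing, and $M_{l+2}=\kappa M_l$. The event
$\{Y^{(1)}Y^{(2)}>0\}$ has probability $q^2>0$, and on it $M_l$ tends to $0$ as
$l\to-\infty$ and to $\infty$ as $l\to\infty$. Hence
\begin{equation}\label{Rdef}
\prob(R_a\le l)=\prob\big(\kappa^aM_l>1\,\big|\,Y^{(1)}Y^{(2)}>0\big)
=q^{-2}\,\prob(\kappa^aM_l>1)
\end{equation}
defines a probability distribution on $\Z$. It is the one in Theorem
\ref{thm-ll}: replace $s$ by $s+\lceil l/2\rceil$ in the definition of $M_l$,
and use $l+1-2\lceil l/2\rceil=c_l$.

It remains to show that $\prob(H_N<\infty)\to q^2$. By \eqref{uncond}, the
lower limit is at least $\prob(M_l>\kappa)$, which tends to $q^2$ as
$l\to\infty$. For the upper limit, fix $m\ge1$. By Lemma \ref{lem-local},
$T^{(1)}_mT^{(2)}_1$ is tight, so Lemma \ref{lem-connect}(a) gives
$\prob(H_N\le m)\to0$. If $m<H_N<\infty$, then $T^{(v)}_{m+1}>T^{(v)}_m$ for
$v=1,2$. By Lemma \ref{lem-local} again, the upper limit is at most
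$\prob(\cZ_{m+1}>0)^2$, which tends to $q^2$ as $m\to\infty$.

Dividing \eqref{uncond} by $\prob(H_N<\infty)$ and using \eqref{Rdef}, we find
\[
\prob(H_N\le2n+l\mid H_N<\infty)=\prob(R_{a_N}\le l)+o(1).
\]
Subtracting the same relation for $l-1$ proves Theorems \ref{thm-main} and
\ref{thm-ll}. \qed

\section{Proofs of Lemma \ref{lem-key}, Proposition \ref{prop-growth} and
Lemma \ref{lem-local}}\label{sec-lemmas}

\begin{proof}[Proof of Lemma \ref{lem-key}]
For $N=\infty$, let $\cG$ be the sure event. We first prove that, with a
constant $C_1$ depending only on $F$,
\begin{align}
\prob(V(t)>u)&\le C_1t\rho(u)&&\text{if }u\ge4t,\label{Vtail}\\
\prob(\cG,\ t\le\zeta,\ W(t)\le u)&\le e^{-t\rho(u)/(4\mu)}
&&\text{if }0<u\le N/t.\label{Wtail}
\end{align}

Let $N<\infty$. If $V(t)>u\ge4t$, then $L_N>4t$, and the truncated degrees
$d_w\wedge u$ of the discovered nodes add up to at least $u$. Given degrees
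with $L_N>4t$, each of the first $t$ steps chooses among at least
$L_N/2\ge N/2$ stubs, and so hits node $w$ with probability at most $2d_w/N$.
By Markov's inequality and $d_w\le2D_w$,
\[
\prob(V(t)>u)\le\frac1u\Big(\expec[D\wedge u]
+\frac{2t}N\sum_{w=1}^N\expec[d_w(d_w\wedge u)]\Big)
\le\frac{9t}u\,\expec[D(D\wedge u)].
\]
Now \eqref{Vtail} follows from \eqref{trunc}.

For \eqref{Wtail}, let $Q$ be the number of nodes with $D_w>u$. It is binomial
with parameters $N$ and $1-F(u)$. As long as none of these nodes is discovered,
all their stubs are available, so a step discovers one of them with probability
at least $uQ/L_N$. The left side of \eqref{Wtail} is therefore at most
\[
\expec\big[e^{-tuQ/(2\mu N)}\big]
\le\exp\Big\{-N[1-F(u)]\big(1-e^{-tu/(2\mu N)}\big)\Big\}
\le e^{-t\rho(u)/(4\mu)},
\]
because $1-e^{-x}\ge x/2$ on $[0,1]$.

For $N=\infty$, each step discovers a node whose degree is a fresh copy of
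$D^*$. The two bounds then follow in the same way from
$\expec[D^*\wedge u]\le\expec[D(D\wedge u)]$ and $\prob(D^*>u)\ge\rho(u)/\mu$.

We apply these bounds with $t=2^j$ and $u=u_j^\pm=2^{\kappa j\pm j^\theta}$.
Call $j\ge1$ \emph{bad} if
\[
V(2^j)>u_j^+,\qquad\text{or}\qquad
2^j\le\zeta\wedge N^{1-\beta}\ \text{ and }\ W(2^j)\le u_j^- .
\]
We have $u_j^+\ge4\cdot2^j$ for large $j$, and
$2^ju_j^-\le2^{(1+\kappa)j}\le N$ when $2^j\le N^{1-\beta}$. By \eqref{rho},
\[
2^j\rho(u_j^\pm)=2^{\mp\alpha j^\theta+O(j^\gamma)} .
\]
Since $\theta>\gamma$, it follows that $\prob(\cG,\ j\text{ is bad})\le p_j$
for a summable sequence $(p_j)$ that does not depend on $N$. Let $J\ge1$ be the
least integer larger than all bad $j$. For $N<\infty$ it is finite, because
$V\le L_N$. For all $N\le\infty$,
\[
\prob(J>j_0)\le\prob(\cG^c)+\sum_{j\ge j_0}p_j .
\]
As $\prob(\cG^c)\to0$, the variables $J=J_N$ form a tight family.

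Finally, let $1\le t\le\zeta$. Since $V$ and $W$ are non-decreasing,
\[
V(t)\le u_j^+\ \text{ for }j=J\vee\lceil\log_2t\rceil,\qquad
W(t)\ge2^{-\kappa J}u_j^-\ \text{ for }
j=\lfloor\log_2(t\wedge N^{1-\beta})\rfloor,
\]
where for $j<J$ the second bound holds because $W\ge1$. Taking logarithms
gives the lemma with $K=4\kappa J$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-growth}]
Use Lemma \ref{lem-key} with $t=T_k$ in \eqref{recursion}, and multiply by
$\alpha^{k+1}$. The error term $K\alpha^{k+1}(1+\kappa^ky_k)^\theta$ is at most
$e_k=Kr^k(1+y_k)$, so that
\begin{equation}\label{onestep}
y_k\wedge(\alpha^{k+1}\beta\log N)-e_k\le\alpha^{k+1}\log\tfrac12\Delta_{k+1}
\le y_{k+1}\le y_k+e_k .
\end{equation}
The last inequality reads $1+y_{k+1}\le(1+y_k)(1+Kr^k)$. Also,
$y_1\le\log V(1)\le K$. Hence $1+y_k\le(1+K)e^{K/(1-r)}$ for all $k$, and
\[
\sum_{k\ge m}e_k\le K'r^m,\qquad\text{where}\quad
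K'=\frac{K(1+K)e^{K/(1-r)}}{1-r}.
\]
Now iterate \eqref{onestep}, starting from $m$. The numbers
$\alpha^k\beta\log N$ are non-increasing in $k$, so only the last of them
remains in the minimum.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem-local}]
Explore two independent trees, one after the other, each for its first $T_m$
steps. Record the root degrees $b_1,b_2$ and the degrees $j_1,\dots,j_p$ found
in the successive steps. This finite list determines $T_1,\dots,T_m$ in both
trees, and each possible list has probability
$f_{b_1}f_{b_2}\prod_{t\le p}(j_tf_{j_t}/\mu)$.

Fix such a list, and explore the graph in the same way from nodes $1$ and $2$.
Consider the event that the same list is produced, with every step hitting a
node different from $1$, $2$ and all nodes hit before. On this event, the
$T_k^{(v)}$ with $k\le m$ take the same values as in the trees. If $N_j$ is the
number of nodes of degree $j$, its probability given the degrees is
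\[
\mathbf 1_{\{d_1=b_1,\,d_2=b_2\}}
\prod_{t=1}^p\frac{j_t\,(N_{j_t}-O(1))}{L_N-2t+1}.
\]
By the law of large numbers and bounded convergence, the expectation of this
expression tends to the probability of the list for the trees. The events
belonging to different lists are disjoint, and the limits add up to $1$. The
lemma follows.
\end{proof}

\appendix
\section{Appendix: Proofs of Propositions \ref{prop-davies} and
\ref{prop-atoms}}

\begin{proof}[Proof of Proposition \ref{prop-davies}]
Proposition \ref{prop-growth} with $N=\infty$ gives $|y_k-y_m|\le K'r^m$ for
$k>m$. Thus $y_k$ converges a.s.\ to a finite limit $y_\infty$. If the tree is
finite, then $y_\infty$ and the limit in \eqref{Ydef} are both $0$.

If the tree is infinite, then $x_k=\log T_k\to\infty$. By \eqref{recursion}
and Lemma \ref{lem-key},
\[
\frac{y_{k+1}}{y_k}=\frac{x_{k+1}}{\kappa x_k}=1+O(x_k^{\theta-1}),
\qquad k\to\infty .
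\]
So $x_k$ eventually grows geometrically, the errors $x_k^{\theta-1}$ are
summable, and $y_\infty>0$. Moreover $T_{k-1}/T_k\to0$. Hence
$\cZ_k=T_k-T_{k-1}\sim T_k$, and \eqref{Ydef} holds with $Y=y_\infty$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-atoms}]
For $\lambda>0$ and $x\in\mathbb R$, put
$\varphi(\lambda)=-\log\expec[e^{-\lambda(D^*-1)}]$ and
$h(x)=-\log\varphi(e^{-x})$. If a random variable $X\ge0$ has a regularly
varying tail of index $-\alpha\in(-1,0)$, then
$1-\expec[e^{-\lambda X}]\sim\Gamma(1-\alpha)\prob(X>1/\lambda)$ as
$\lambda\downarrow0$, see \cite[Corollary 8.1.7]{BGT}. By \eqref{tail},
$\varphi(\lambda)$ is thus asymptotic to a positive multiple of
$\rho(1/\lambda)$. Consequently,
\begin{equation}\label{hprop}
h(x)=\alpha x+O(x^\gamma)\qquad\text{and}\qquad h'(x)\to\alpha,
\qquad x\to\infty .
\end{equation}
The first statement is \eqref{rho}. For the second, let $\lambda=e^{-x}$ and
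$\varepsilon\in(0,1)$. Since $\varphi$ is concave,
$h'(x)=\lambda\varphi'(\lambda)/\varphi(\lambda)$ lies between the two values
of $[\varphi(b\lambda)/\varphi(\lambda)-1]/(b-1)$ at $b=1\pm\varepsilon$. These
converge to $(b^\alpha-1)/(b-1)$, and we let $\varepsilon\downarrow0$.

For $k\ge1$, let $\Phi_k(x)=\expec[\exp\{-e^{-x}\cZ_k\}]$. This function is
continuous and increases strictly from $\prob(\cZ_k=0)\le\prob(Y=0)$ to $1$.
The branching property gives $\Phi_{k+1}=\Phi_k\circ h$. For $z>0$, the
quantity $e^{-\kappa^kz}\cZ_k$ tends a.s.\ to $0$ on $\{Y<z\}$ and to $\infty$
on $\{Y>z\}$. Hence
\begin{equation}\label{Philim}
\prob(Y<z)\le\liminf_{k\to\infty}\Phi_k(\kappa^kz)
\le\limsup_{k\to\infty}\Phi_k(\kappa^kz)\le\prob(Y\le z).
\end{equation}

Suppose that $y>0$ is an atom. Choose $p$ with $\prob(Y<y)<p<\prob(Y\le y)$,
and put $x_k=\Phi_k^{-1}(p)$. Then $x_k=h(x_{k+1})$. Applying \eqref{Philim}
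with $z$ on either side of $y$ gives $\alpha^kx_k\to y$. By the first statement
in \eqref{hprop},
$\alpha^kx_k-\alpha^{k+1}x_{k+1}=O(\alpha^{(1-\gamma)k})$, and summing these
differences from $k$ onwards gives
\[
x_k=\kappa^ky+O(\kappa^{\gamma k}).
\]
The same holds for $x_k'=\Phi_k^{-1}(p')$, where $p<p'<\prob(Y\le y)$. Thus
$0<x_k'-x_k=O(\kappa^{\gamma k})$. On the other hand, the mean value theorem and
the second statement in \eqref{hprop} give
\[
\frac{x'_{k+1}-x_{k+1}}{x_k'-x_k}
=\frac{x'_{k+1}-x_{k+1}}{h(x'_{k+1})-h(x_{k+1})}\to\kappa>\kappa^\gamma ,
\]
which is a contradiction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BHK} E.~Baroni, R.~van der Hofstad and J.~Komj\'athy.
Fixed speed competition on the configuration model with infinite variance
degrees: unequal speeds. {\em Electron.\ J.\ Probab.} {\bf 20} (2015).
arXiv:1408.0475.

\bibitem{BGT} N.~H.~Bingham, C.~M.~Goldie and J.~L.~Teugels.
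{\em Regular Variation}. Cambridge University Press, 1987.

\bibitem{CPU} M.~E.~Caballero, J.~L.~P\'erez Garmendia and G.~Uribe Bravo.
A Lamperti-type representation of continuous-state branching processes with
immigration. {\em Ann.\ Probab.} {\bf 41} (2013), 1585--1627.

\bibitem{Davies} P.~L.~Davies.
The simple branching process: a note on convergence when the mean is infinite.
{\em J.\ Appl.\ Probab.} {\bf 15} (1978), 466--480.

\bibitem{Grey} D.~R.~Grey.
Almost sure convergence in Markov branching processes with infinite mean.
{\em J.\ Appl.\ Probab.} {\bf 14} (1977), 702--716.

\bibitem{HHZ} R.~van der Hofstad, G.~Hooghiemstra and D.~Znamenski.
Distances in random graphs with finite mean and infinite variance degrees.
{\em Electron.\ J.\ Probab.} {\bf 12} (2007), 703--766. arXiv:math/0502581.

\bibitem{HK15} R.~van der Hofstad and J.~Komj\'athy.
Fixed speed competition on the configuration model with infinite variance
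degrees: equal speeds. arXiv:1503.09046 (2015).

\bibitem{HK17} R.~van der Hofstad and J.~Komj\'athy.
When is a scale-free graph ultra-small?
{\em J.\ Stat.\ Phys.} {\bf 169} (2017), 223--264. arXiv:1611.03639.

\bibitem{MR} M.~Molloy and B.~Reed.
A critical point for random graphs with a given degree sequence.
{\em Random Structures Algorithms} {\bf 6} (1995), 161--179.

\bibitem{RN} H.~Reittu and I.~Norros.
On the power-law random graph model of massive data networks.
{\em Performance Evaluation} {\bf 55} (2004), 3--23.

\bibitem{Seneta} E.~Seneta.
The simple branching process with infinite mean.~I.
{\em J.\ Appl.\ Probab.} {\bf 10} (1973), 206--212.

\end{thebibliography}
\end{document}
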